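\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\bA}{\mathbb A}\newcommand{\gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\spec}{\operatorname{Spec}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
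Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Hypertoric varieties and zonotopal fans}\\

{\small\begin{quote}
\noindent{\em Abstract.}
Arbo and Proudfoot built a hypertoric variety from each zonotopal tiling. By definition, their varieties are proper over an affine cone. We remove this hypothesis and classify the resulting varieties, in every characteristic, by objects that we call zonotopal fans. The fans with convex support are tilings, which settles the conjecture of Arbo and Proudfoot in every characteristic. Other fans give varieties that embed in no toric variety. Over $\C$, we extend the classification to all symplectic varieties with a Lagrangian torus action, assuming neither a $\gm$-action nor a moment map.
\end{quote}}

\section{Introduction}
Hypertoric varieties first appeared as the output of a quotient construction \cite{BD}. Arbo and Proudfoot later proposed an intrinsic definition, modeled on that of a toric variety. Their main theorem \cite[5.7]{AP} produces a hypertoric variety $Y(\cT)$ from each tiling $\cT$ of an integral zonotope with $0$ in its interior, and they conjectured that there are no others \cite[5.8]{AP}.

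Their definition requires the variety to be proper over its affinization. Among toric varieties, this requirement would leave only those whose fans have convex support. The purpose of this paper is to find the hypertoric counterpart of an arbitrary fan, and to prove the corresponding classification. The obvious guess, an arbitrary polyhedral complex of zonotopes, turns out to be wrong (Example \ref{three lines}).\\

Fix an algebraically closed field $k$ of characteristic $p\geq0$; varieties are irreducible and separated. Let $T$ be a torus of dimension $n$, with cocharacter lattice $N$ and character lattice $M$, and let $V:=\Lie(T)^*$. An element $v\in N$ defines a linear function $\mu_v$ on $V$ and a vector field $\xi_v$ on any $T$-variety. An action is {\bf effective} if its scheme-theoretic kernel is trivial.

A {\bf weakly symplectic} variety is a normal variety $Y$ with a symplectic form $\omega$ on $Y^\reg$. It is {\bf symplectic} if $\omega$ has no poles on any smooth variety that maps birationally to $Y$. When $Y$ has a resolution, it suffices to test the resolution, so this is Beauville's definition \cite{Be}. If $T$ acts on $Y$ preserving $\omega$, we put $\alpha_v:=-\iota_{\xi_v}\omega$. A {\bf moment map} is an invariant map $\mu:Y\to V$ with $\alpha_v=\mu^*d\mu_v$ for all $v$.

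\begin{definition}\label{def}
A {\bf generalized $T$-hypertoric variety} is a symplectic $T\times\gm$-variety $Y$ of dimension $2n$ such that
\begin{itemize}
\item $T$ acts effectively and preserves $\omega$, and $\omega$ has weight 2 for $\gm$;
\item there is a moment map $\mu$ of weight 2 such that every nonempty closed $T\times\gm$-stable subset of $Y$ meets $\mu^{-1}(0)$.
\end{itemize}
Isomorphisms are required to be equivariant and to preserve $\omega$.
\end{definition}

In \cite{AP}, $Y$ is called {\bf convex} if $k[Y]$ is finitely generated and normal and the map $Y\to Y_0:=\spec k[Y]$ is proper and an isomorphism over $Y_0^\reg$. It has {\bf positive weights} if every nonconstant homogeneous function has positive weight. The {\bf $T$-hypertoric varieties} of \cite{AP} are the convex ones with positive weights. For these, the second condition above just says that a moment map exists: we may pass to its weight 2 part, and the image in $Y_0$ of a nonempty closed stable subset contains the vertex.

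We prove three results.
\begin{itemize}
\item In any characteristic, generalized $T$-hypertoric varieties are classified by marked zonotopal fans (Theorem \ref{main}). When $p=0$, a zonotopal fan is a finite collection of lattice boxes that fit together under a family of projections to $N_\R$, one for each chain of subspaces of $N_\Q$. Already in dimension 4 we obtain smooth varieties that embed in no toric variety, and so lie beyond the reach of the construction in \cite{AP} (Example \ref{no embedding}).
\item The variety is convex if and only if the fan has convex support (Theorem \ref{convex}). It follows that the $T$-hypertoric varieties are exactly the $Y(\cT)$ for which the edge directions of $\cT$ have the same matroid over $k$ as over $\Q$ (Corollary \ref{conjecture}). Thus \cite[5.8]{AP} holds in every characteristic, while \cite[5.7]{AP} needs a restriction on $p$ (Remark \ref{bad prime}).
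\item Over $\C$, every symplectic variety with an effective symplectic torus action whose general orbits are Lagrangian is obtained from a torsor by attaching a zonotopal fan to each point of the base, in an essentially unique way (Theorem \ref{general}). This description fails in positive characteristic (Example \ref{sharp}).
\end{itemize}

The closest earlier work is over $\C$. Losev \cite{Lo} classified Hamiltonian torus actions with Lagrangian general orbits on Stein manifolds. Building on this, Namikawa \cite{Na1,Na2} proved the conjecture of Arbo and Proudfoot, up to a change of the $\gm$-action, for affine varieties that admit a projective symplectic resolution; he reports that Hubbard has announced the same result. From these papers we take the idea of showing that the quotient of an affine chart is \'etale over $V$, and equal to $V$ in the presence of a $\gm$-action. We describe the charts and their gluing by the polyhedral divisors and divisorial fans of Altmann, Hausen, and S\"u\ss\ \cite{AH,AHS}. Since they work in characteristic zero, we prove directly the small part of their theory that we need.

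The following table extends the dictionary of \cite{AP}.

\begin{center}
\begin{tabular}{|l||l|l|}\hline
Variety & Toric & Generalized hypertoric\\ \hline\hline
affine & cone & tame integral zonotope\\ \hline
proper over an affine & fan with convex support & tiling of such a zonotope\\ \hline
arbitrary & fan & marked zonotopal fan\\ \hline
\end{tabular}
\end{center}

\section{Combinatorial background}
Let $B$ be a smooth variety. A {\bf polytopal divisor} on $B$ is a family $Q=(Q_D)$ of nonempty lattice polytopes in $N_\R$, indexed by the prime divisors of $B$, whose {\bf support} $\{D\mid Q_D\neq\{0\}\}$ is finite. For $m\in M$, let $Q_D^m$ be the face of $Q_D$ on which $m$ is minimal. The polytopal divisors $Q^m$ are the {\bf faces} of $Q$; a face of a face is again a face.

We will consider only finitely many polytopal divisors at a time, and $S$ will denote a finite set of prime divisors containing their supports. An {\bf arc} is a map $\spec k[[t]]\to B$ whose image lies in no $D\in S$. Its {\bf center} is the image of the closed point, and its {\bf contact vector} $w\in\mathbb N^S$ records its order of contact with each $D\in S$. We put
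$$wQ:=\sum_{D\in S}w_DQ_D\subset N_\R.$$
Each point $v\in wQ$ lies in the relative interior of $wQ^m$ for some $m$. The family $(Q_D^m)_{w_D>0}$ does not depend on the choice of $m$, and we call it the {\bf carrier} of $v$ in $wQ$.

\begin{definition}
Two polytopal divisors $Q$ and $Q'$ are {\bf compatible} if, for every contact vector $w$, every point of $wQ\cap wQ'$ has the same carrier in $wQ$ as in $wQ'$.
\end{definition}

Positive integer multiples of contact vectors are contact vectors, so it is enough to test lattice points. Arcs can be perturbed in high order, so the choice of $S$ does not matter.

Now take $B=V$. Call a prime divisor $D\subset V$ {\bf conical} if it has a homogeneous equation $f_D$, and put $N_D:=\{v\in N\mid \mu_v|_D=0\}$. A primitive vector $a\in N$ defines a hyperplane $H_a:=\{\mu_a=0\}$. A set of primitive vectors is {\bf tame} if each subset that is linearly independent in $N_\Q$ remains so in $N\otimes k$.

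\begin{definition}
A {\bf cell} is a polytopal divisor $Q$ on $V$, supported on conical divisors, such that
\begin{itemize}
\item each $Q_D$ in the support is a point or a segment, with vertices in $N_D$;
\item if $Q_D$ is a segment with primitive direction $a_D$, then $D=H_{a_D}$;
\item the set of these vectors $a_D$ is tame.
\end{itemize}
A {\bf zonotopal fan} is a finite nonempty set $\cF$ of pairwise compatible cells that is closed under taking faces. A {\bf marking} of $\cF$ is an element $\eta\in N$. For $c\in\bigoplus_DN_D$, we call $(\cF,\eta)$ {\bf equivalent} to $\big(\cF+c,\ \eta-2\sum_D\deg(D)c_D\big)$.
\end{definition}

\begin{remark}\label{char zero}
Suppose that $p=0$. Then $N_{H_a}=\Z a$, all other $N_D$ vanish, and tameness is automatic. Choose one vector from each pair $\pm a$ of primitive vectors. A cell is then a box $\prod_aI_a$ of lattice intervals, almost all equal to $\{0\}$, and $wQ=\sum_a w_aI_aa$. The contact vectors are the vectors
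$$w_a=\#\{i\mid a\in L_i\}$$
for chains $L_1\supseteq\dots\supseteq L_r$ of subspaces of $N_\Q$. Indeed, an arc gives the chain $L_i=\{v\mid\ord_t\mu_v\geq i\}$, and a chain gives the arc $\sum_{i=0}^rt^iz_i$ with $z_i$ general in $L_{i+1}^\perp$, where $L_{r+1}=0$. These vectors are the non-negative lattice points of the Bergman fan \cite{AK}. If we allowed all non-negative vectors $w$, we would get a stronger relation, which for vertices of a cube is the separation relation of Galashin and Postnikov \cite{GP}.
\end{remark}

As in \cite{AP}, an {\bf integral zonotope} is a set $\zeta+\sum_{e=1}^\ell[-1,1]a_e$ with $\zeta\in N$ and each $a_e$ primitive, and a {\bf tiling} of it is a subdivision into a polyhedral complex of integral zonotopes. We call the zonotope {\bf tame} if $\{a_e\}$ is tame. A general line through $0\in V$ has contact vector $\delta:=(\deg D)$. For a marked fan $(\cF,\eta)$ and a cell $Q\in\cF$, we define the integral zonotope
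$$Z(Q):=\eta+2\delta Q.$$
The set of these zonotopes is the {\bf shadow} of $(\cF,\eta)$, and their union $|\cF|$ is its {\bf support}. Both depend only on the equivalence class.

\begin{lemma}\label{shadow}
The shadow is a polyhedral complex. If $|\cF|$ is connected, then the shadow determines $(\cF,\eta)$ up to equivalence.
\end{lemma}

\begin{proof}
The faces of $Z(Q)$ are the $Z(Q^m)$. All entries of $\delta$ are positive, so distinct cells give zonotopes with disjoint relative interiors. This proves the first claim. Suppose that $(\cF',\eta')$ has the same shadow, and let $Q\in\cF$ and $Q'\in\cF'$ give the same zonotope. The direction of a segment $Q_D$ determines $D$, and a zonotope determines the length of its summand in each direction. Hence $Q'=Q+c$ for some $c\in\bigoplus N_D$. The same $c$ works for every face of $Q$, so by connectedness it works for every cell.
\end{proof}

\begin{example}\label{three lines}
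Let $N=\Z^2$, $a_1=(1,0)$, $a_2=(0,1)$, and $a_3=(-1,-1)$. The contact vectors for the three lines $H_{a_i}$ are the triples whose minimum occurs at least twice. Write $(c_1,c_2,c_3)$ for the cell whose polytope at $H_{a_i}$ is $\{c_ia_i\}$. Then $(0,0,0)$ and $(1,1,2)$ are compatible, since no nonzero contact vector has $w_1=w_2=2w_3$. On the other hand, $w=(2,1,1)$ shows that $(0,0,0)$ and $(1,2,2)$ are not compatible. Consequently the embedded path with successive edges $2a_1$, $4a_2$, $4a_3$ is a complex of integral zonotopes that is not the shadow of any fan.
\end{example}

For a fan $\cF$, let $\bar Q$ be the polytopal divisor for which $\bar Q_D$ is the convex hull of $\bigcup_{Q\in\cF}Q_D$.

\begin{proposition}\label{tilings}
Taking shadows is a bijection from equivalence classes of marked fans with convex support to tilings of tame integral zonotopes. For such a fan, $\bigcup_{Q\in\cF}wQ=w\bar Q$ for every contact vector $w$.
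\end{proposition}

\begin{proof}
Let $Z=\zeta+\sum[-1,1]a_e$ be an integral zonotope, and put $\eta:=\zeta-\sum a_e$. Let $I(-):=\{0\}$, $I(0):=[0,1]$, and $I(+):=\{1\}$. For $u\in\{+,-,0\}^\ell$ and $w\in\mathbb N^\ell$, put $Z_w(u):=\sum w_eI(u_e)a_e$. The Bohne--Dress theorem (\cite{RZ}; see also \cite[\S2]{AP}) says that the tilings of $Z$ are exactly the collections
$$\{\eta+2Z_{(1,\ldots,1)}(u)\mid u\in\cM_+\},$$
where $\cM_+$ is the set of positive covectors of a one-element lifting of the oriented matroid of $(a_e)$, and that distinct covectors give distinct tiles. A lifting remains a lifting when vectors are deleted or rescaled by positive numbers. We therefore have:
\begin{itemize}
\item[$(*)$] For every $w\in\mathbb N^\ell$, the sets $Z_w(u)$ with $u\in\cM_+$ cover $Z_w(0)$. If the relative interiors of $Z_w(u)$ and $Z_w(u')$ meet, then $u_e=u'_e$ whenever $w_e>0$.
\end{itemize}

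Suppose that $Z$ is tame and that a tiling is given. Define cells $Q(u)$ by
\begin{equation}\label{Qu}
Q(u)_D:=\sum_{e\,:\,H_{a_e}=D}I(u_e)a_e,
\end{equation}
and let $\cF:=\{Q(u)\mid u\in\cM_+\}$. This set is closed under taking faces, since $\cM_+$ is closed under composition with covectors of $(a_e)$. To check compatibility, we may pass to faces and assume that $v$ lies in the relative interiors of both $wQ(u)$ and $wQ(u')$; then $(*)$ says that its carriers agree. So $(\cF,\eta)$ is a marked fan with the given shadow, and it is unique up to equivalence by Lemma \ref{shadow}. Since $w\bar Q\subset wQ(0)$, the last claim of the proposition also follows from $(*)$.

Conversely, let $(\cF,\eta)$ have convex support $Z$. Each 2-face of the polytope $Z$ is tiled by centrally symmetric polygons. For a convex polygon, the difference between the lengths of the faces with outer normals $m$ and $-m$ is additive under tiling. Hence each 2-face of $Z$ is centrally symmetric, so $Z$ is a zonotope \cite[\S7.3]{Zi}. It is integral because its vertices and edges are unions of tiles. Finally, suppose that $\{a_e\mid e\in J\}$ is independent over $\Q$, and apply $(*)$ to the indicator vector $w$ of $J$. The center of $Z_w(0)$ lies in $Z_w(u)$ only if $u$ vanishes on $J$. Thus all of these directions occur in a single cell, and they are independent in $N\otimes k$.
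\end{proof}

\section{Affine varieties from polytopal divisors}
Let $P\to B$ be a $T$-torsor over a smooth variety, and let $Q$ be a polytopal divisor on $B$. Zariski locally on $B$, choose equations $f_D$ for the divisors $D\in S$ and a trivialization of $P$, so that each $m\in M$ gives a function $x^m$ on $P$. Define
$$y_m:=x^m\prod_{D\in S}f_D^{-\min\pr m{Q_D}}\qquad\text{and}\qquad Y(Q)=Y_P(Q):=\spec_B\bigoplus_{m\in M}\cO_B\,y_m.$$
This sheaf of algebras does not depend on the choices. (For cells, it is the presentation familiar from abelian Coulomb branches \cite{BFN}.) It is finitely generated, since $y_my_{m'}=y_{m+m'}$ when $m$ and $m'$ lie in a common cone of the normal fan of $\sum Q_D$. It is normal, since it is cut out of $k(B)[M]$ by the non-negativity of the valuations
$$\nu_{D,q}\Big(\sum_m g_mx^m\Big):=\min_m\big(\ord_Dg_m+\pr mq\big),$$
where $D$ is a prime divisor and $q$ is a vertex of $Q_D$. Thus $Y(Q)$ is a normal $T$-variety, faithfully flat over $B$, that agrees with $P$ away from $S$. If each $Q_D$ is a point, then $Y(Q)$ is again a torsor.

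A {\bf lifted arc} is a $k((t))$-point of $P$ that lies over an arc. Its {\bf type} is the pair $(w,v)$, where $w$ is the contact vector and $v\in N$ is defined by $\pr mv=\ord_tx^m$, using a trivialization near the center. Every pair consisting of a contact vector and an element of $N$ occurs. We define the type of a discrete valuation of $k(P)$ with a center on $B$ in the same way.

\begin{lemma}\label{basics}
\begin{itemize}
\item[i.] $Y(Q^m)$ is the open subset of $Y(Q)$ on which $y_m\neq0$.
\item[ii.] A lifted arc of type $(w,v)$ has a limit in $Y(Q)$ if and only if $v\in wQ$. The same holds for centers of valuations.
\item[iii.] The prime divisors of $Y(Q)$ lying over $D$ have valuations $\nu_{D,q}$, where $q$ runs over the vertices of $Q_D$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $y_m$ is a unit on $Y(Q^m)$, and that $m'+jm$ has the same minimum on $Q_D$ as on $Q_D^m$ when $j\gg0$. Part (ii) holds because $y_m$ has order $\pr mv-\min\pr m{wQ}$. For (iii), the components of the fiber over the generic point of $D$ have coordinate rings $k(D)[\tau\cap M]$, where $\tau$ runs over the maximal cones of the normal fan of $Q_D$. If $m$ is interior to $\tau$, then $Y(Q^m)$ meets the corresponding component, and $Q_D^m$ is the corresponding vertex.
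\end{proof}

We call $P$ a {\bf Lagrangian torsor} if it is equipped with an invariant symplectic form $\omega$ for which the fibers are Lagrangian. Fix dual bases $(v_i)$ of $N$ and $(m_i)$ of $M$. The forms $\alpha_{v_i}$ descend to a basis of $\Omega^1_B$, and locally
\begin{equation}\label{form}
\omega=\sum_i\alpha_{v_i}\wedge d\log x^{m_i}+\beta
\end{equation}
for a 2-form $\beta$ on $B$. The main example is $T^*T=V\times T$, with $\omega_0:=\sum d\mu_{v_i}\wedge d\log x^{m_i}$.

For a variety $E$ mapping to $B$, write $\alpha_v|_E$ for the pull-back of $\alpha_v$ to $E^\reg$. Put $N_D:=\{v\in N\mid\alpha_v|_D=0\}$, and call $Q$ {\bf admissible} if the vertices of each $Q_D$ lie in $N_D$. If $L\subset V$ is a subvariety stable under scaling, then contraction with the Euler vector field shows that
\begin{equation}\label{euler}
d\mu_v|_L=0\iff\mu_v|_L=0
\end{equation}
in any characteristic. So the two definitions of $N_D$ agree.

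\begin{lemma}\label{residue}
Let $P$ be a Lagrangian torsor, and let $E$ be a prime divisor on a smooth $B$-variety birational to $P$. If $\ord_E$ has type $(w,v)$, then $\omega$ is regular along $E$ if and only if $\alpha_v|_E=0$. Moreover, $(Y(Q),\omega)$ is weakly symplectic if and only if $Q$ is admissible.
\end{lemma}

\begin{proof}
If $h$ is a local equation of $E$, then $x^m$ is $h^{\pr mv}$ times a unit. By \eqref{form}, $\omega$ is the sum of $\alpha_v\wedge dh/h$ and a regular form. This proves the first claim. By Lemma \ref{basics}(iii), $\omega$ is therefore regular on $Y(Q)^\reg$ if and only if $Q$ is admissible. In that case, near the generic point of the divisor given by $\nu_{D,q}$, the variety $Y(Q)$ is a torsor with coordinates $x^mf_D^{-\pr mq}$. In these coordinates $\omega$ again has the shape \eqref{form}, with $\beta$ replaced by the regular form $\beta+\alpha_q\wedge d\log f_D$. So $\omega$ is nondegenerate in codimension 1, and hence on all of $Y(Q)^\reg$.
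\end{proof}

\begin{proposition}\label{cells}
Let $P=T^*T$, and let $Q$ be supported on conical divisors. Then $Y(Q)$ is symplectic if and only if $Q$ is a cell.
\end{proposition}

\begin{proof}
Suppose that $Q$ is a cell. Let $E$ be a prime divisor of type $(w,v)$ on a smooth variety mapping birationally to $Y(Q)$. Then $v\in wQ$, so $v=\sum w_Dq_D+v'$, where $q_D$ is a vertex of $Q_D$ and $v'\in N$ lies in the $\Q$-span of $\{a_D\mid w_D>0\}$. By tameness, $\mu_{v'}$ lies in the $k$-span of the corresponding $\mu_{a_D}$. If $w_D>0$, then $E$ maps into $D$, on which $\mu_{q_D}$ and $\mu_{a_D}$ vanish. Hence $\mu_v$ vanishes on $E$, and Lemma \ref{residue} applies.

Conversely, suppose that $Y(Q)$ is symplectic; then $Q$ is admissible. Let $L\subsetneq V$ be a conical divisor or a linear subspace. Let $E_0$ be the exceptional divisor of the blow-up of $L$ (so $E_0=L$ if $L$ is a divisor), and put $w_D:=\ord_{E_0}f_D$. We claim that
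\begin{equation}\label{parallel}
\mu_v|_L=0\quad\text{for every $v\in N$ parallel to $wQ$.}
\end{equation}
Shrink the blow-up to an open set $B_0$ on which $E_0$ is the zero fiber of a smooth map $B_0\to\bA^1$. Let $(j,v)\in\Z\oplus N$ be a primitive vector in the cone over $\{1\}\times wQ$, and let $X\to\bA^1$ be the toric variety of the ray that it spans. Then $B_0\times_{\bA^1}X$ is smooth and birational to $P$, and it contains a divisor $E\cong E_0\times\gm^n$ of type $(jw,v)$. This divisor has a center on $Y(Q)$, so $d\mu_v|_E=0$. Since $E$ is generically smooth over $L$, \eqref{euler} gives $\mu_v|_L=0$. These vectors $(j,v)$ generate the group of lattice points in the span of the cone, which proves \eqref{parallel}.

The vectors in \eqref{parallel} form a saturated sublattice, so $\dim wQ\leq\operatorname{codim}L$. Taking $L=D$, we find that $Q_D$ is a point or a segment, and that $D=H_{a_D}$ in the second case. Now take $r$ of the vectors $a_D$ that are independent over $\Q$, and let $L$ be the intersection of their hyperplanes. Then $r\leq\dim wQ\leq\operatorname{codim}L$, so they are independent in $N\otimes k$.
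\end{proof}

We next show that every affine chart has the form $Y(Q)$. We will use Gabber's form of {\bf purity} \cite{St}: a morphism from a normal variety to a smooth variety that is \'etale in codimension 1 is \'etale. No quasi-finiteness is assumed. For case (b) below, which is needed only in Section \ref{sec:general}, we also use three facts over $\C$.
\begin{itemize}
\item Symplectic singularities are rational Gorenstein, hence klt \cite[1.3]{Be}, and affine torus quotients of rational singularities are rational \cite{Bo}.
\item A klt variety with locally free tangent sheaf is smooth \cite[6.1]{GKKP}.
\item Forms on the regular locus can be pulled back functorially along arbitrary morphisms of klt varieties, extending the usual pull-back \cite{Ke}.
\end{itemize}

\begin{proposition}\label{local}
Let $U$ be an affine weakly symplectic variety of dimension $2n$ with an effective action of $T$ preserving $\omega$. Assume either that
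\begin{itemize}
\item[(a)] there is a moment map, or that
\item[(b)] $k=\C$, $U$ is symplectic, and the general orbits are Lagrangian.
\end{itemize}
Then $B:=\spec k[U]^T$ is smooth, $k(B)=k(U)^T$, and the $\alpha_{v_i}$ descend to a basis of $\Omega^1_B$. For any choice of nonzero eigenfunctions $x^{m_i}\in k(U)$ of weight $m_i$, the resulting birational map to $B\times T$ identifies $U$ with $Y(Q)$ for a unique polytopal divisor $Q$.
\end{proposition}

\begin{proof}
{\em Step 1: the action is free in codimension 1.} Let $U^\circ\subset U^\reg$ be the open set of points with trivial stabilizer, which is nonempty by effectiveness. Let $E$ be a stable prime divisor, and let $H$ be the kernel of the action on $E$, which is the stabilizer of a general point $y\in E$. The symplectic representation $T_yU$ of $H$ is trivial on a hyperplane. The sum of its nontrivial weight spaces has even dimension, so it is zero. As $H$ is linearly reductive, it acts trivially on $\cO_{U,y}$, so $H$ is trivial. Thus $U\smallsetminus U^\circ$ has codimension at least 2.

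Let $B^\circ:=U^\circ/T$. This is a smooth, possibly non-separated scheme of dimension $n$ with function field $k(U)^T$. The forms $\alpha_{v_i}$ are invariant, vanish along orbits, and are independent at each point of $U^\circ$. They therefore descend to a basis of $\Omega^1_{B^\circ}$.

{\em Step 2: $\dim B=n$.} In case (a) this is clear, since the \'etale map $B^\circ\to V$ factors through $B$. In case (b), suppose that $\dim B<n$. Choose finitely many eigenfunctions generating $k[U]$, and let $\sigma\subset M_\R$ be the cone spanned by their weights. Some fiber of $U\to B$ contains a smooth locally closed subvariety $X\subset U^\circ$ of dimension greater than $n$ on which no generator vanishes. Choose $\lambda\in N$ in the relative interior of $\sigma^\vee$. The action of $\lambda$ extends to a map $g:\bA^1\times X\to U$. The weights of the generators that are nonzero at a point $g(0,y)$ span a cone that is a linear subspace. So $g(0,y)$ lies in the unique closed orbit $O$ of the fiber.

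The pull-backs of $\alpha_v$ along the action map and the projection $T\times U\to U$ agree. It follows that $\alpha_v$ pulls back to zero on $O$, and that $g^*\alpha_v$ is the pull-back of $\alpha_v|_X$ along the projection to $X$. Restricting to $\{0\}\times X$, we get $\alpha_v|_X=0$ for all $v$. This is impossible, since the common kernel of the $\alpha_v$ on $U^\circ$ has rank $n$.

{\em Step 3: $B$ is smooth.} By Step 2, every $f\in k(U)^T$ is algebraic over $k(B)$, so $hf$ is integral over $k[B]$ for some nonzero $h\in k[B]$. By normality, $hf\in k[U]^T$. Thus $k(B)=k(U)^T$. Since $U\to B$ is surjective and $B$ is normal, each prime divisor $D\subset B$ is dominated by a stable prime divisor of $U$, and hence, by Step 1, by a prime divisor of $B^\circ$. The local ring of the latter dominates the valuation ring $\cO_{B,D}$ inside the same field, so the two rings coincide. Hence the $\alpha_{v_i}$ form a basis of $\Omega^1_B$ in codimension 1.

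In case (a), purity now shows that $B\to V$ is \'etale. In case (b), $B$ has rational singularities and trivial canonical class, so it is klt; its tangent sheaf is free, so it is smooth. In both cases the $\alpha_{v_i}$ form a basis of $\Omega^1_B$ everywhere, and so $B^\circ\to B$ is \'etale.

{\em Step 4: the polytopes.} By Steps 1 and 3, for each stable prime divisor $E\subset U$, the valuation $\ord_E$ restricts to $\ord_D$ on $k(B)$ for some prime divisor $D\subset B$. Define $q_E\in N$ by $\pr m{q_E}=\ord_Ex^m$; this is zero for almost all $E$. Let $Q_D$ be the convex hull of the $q_E$ with $E$ over $D$. The divisor of an eigenfunction is stable, so for $h\in k(B)$, the function $hx^m$ is regular on $U$ if and only if $\ord_Dh+\min\pr m{Q_D}\geq0$ for all $D$. Thus $U=Y(Q)$. Uniqueness holds because the numbers $\min\pr m{Q_D}$ determine $Q_D$.
\end{proof}

\section{Symplectic varieties from zonotopal fans}
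Finitely many varieties with the same function field can be {\bf glued} by identifying points that have the same local ring. The result is an integral scheme of finite type in which each of them is open, but it need not be separated. A variety is recovered in this way from any finite open cover. We fix a torsor $P\to B$ and ask when varieties of the form $Y(Q)$ glue to a variety; compare the valuative criterion of \cite{AHS}.

\begin{lemma}\label{carrier}
Let $y\in Y(Q)$ be the limit of a lifted arc of type $(w,v)$ with center $b$. For $D\in S$ containing $b$, the entry at $D$ of the carrier of $v$ is
$$\{q\in N_\R\mid\nu_{D,q}\geq0\text{ on }\cO_{Y(Q),y}\}.$$
In particular, the carrier depends only on the local ring of $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{basics}, we may replace $Q$ by a face and assume that $v$ lies in the relative interior of $wQ$. We have $\nu_{D,q}(y_m)=\pr mq-\min\pr m{Q_D}$, so the displayed set lies in $Q_D$. Conversely, let $q\in Q_D$. Then $\nu_{D,q}\geq0$ on $\bigoplus\cO_{B,b}\,y_m$, and we must show that $\nu_{D,q}(h)=0$ for each element $h$ of this ring with $h(y)\neq0$. Some term $gy_m$ of $h$ is nonzero at $y$. Then $g(b)\neq0$, and $m$ attains its minimum on $wQ$ at $v$, so $m$ is constant on $Q_D$. Hence $\nu_{D,q}(gy_m)=0$, as required.
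\end{proof}

\begin{proposition}\label{separated}
Let $Q_1,\ldots,Q_r$ be polytopal divisors on open subsets $B_1,\ldots,B_r$ of $B$. The scheme glued from the $Y(Q_i)$ is separated if and only if $Q_i$ and $Q_j$ are compatible on $B_i\cap B_j$ for all $i$ and $j$.
\end{proposition}

\begin{proof}
Suppose that it is separated, and let $v\in wQ_i\cap wQ_j\cap N$. A lifted arc of type $(w,v)$ has limits in both $Y(Q_i)$ and $Y(Q_j)$. These limits coincide, so the carriers agree by Lemma \ref{carrier}.

For the converse, let $(y,y')$ be a closed point in the closure of the graph of the birational map from $Y(Q_i)$ to $Y(Q_j)$. We must show that $y$ and $y'$ are identified. They are the limits of a single lifted arc, say with center $b$. By compatibility and Lemma \ref{basics}, there are faces $Q_i^m$ and $Q_j^{m'}$ that agree on a neighborhood $B'$ of $b$, with $y\in Y(Q_i^m)$ and $y'\in Y(Q_j^{m'})$. Thus both limits lie in the common open subvariety $Y(Q_i^m|_{B'})$, where limits are unique.
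\end{proof}

Now let $(\cF,\eta)$ be a marked zonotopal fan and take $P=T^*T$. We define $Y(\cF,\eta)$ by gluing the affine varieties $Y(Q)$ for $Q\in\cF$. We let $\gm$ act so that $\mu_v$ has weight 2 and $x^m$ has weight $-\pr m\eta$. The function $y_m$ on $Y(Q)$ then has weight
\begin{equation}\label{weight}
-\min\pr m{\eta+2\delta Q}.
\end{equation}

\begin{theorem}\label{main}
The assignment $(\cF,\eta)\mapsto Y(\cF,\eta)$ is a bijection from equivalence classes of marked zonotopal fans to isomorphism classes of generalized $T$-hypertoric varieties. If $p=0$, the same is true with ``weakly symplectic'' in place of ``symplectic'' in Definition \ref{def}.
\end{theorem}

\begin{proof}
By Propositions \ref{separated} and \ref{cells}, $Y(\cF,\eta)$ is a symplectic variety. The projection $\mu$ to $V$ is a moment map of weight 2. On each chart $Y(Q)$ it is the affine quotient by $T$, so it takes a nonempty closed stable subset to a nonempty closed cone, which contains $0$. Thus $Y(\cF,\eta)$ is generalized hypertoric.

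{\em Surjectivity.} Let $Y$ be generalized hypertoric. By Sumihiro's theorem \cite{Su}, it is covered by finitely many $T\times\gm$-stable affine open sets. Those that meet $\mu^{-1}(0)$ already cover $Y$, since the complement of their union is closed and stable. Call them $U_1,\ldots,U_r$. By Proposition \ref{local}, the quotient $B_i$ of $U_i$ is \'etale over $V$. A point $b\in B_i$ over $0$ is fixed by $\gm$, and $k[B_i]$ embeds equivariantly in $\widehat\cO_{B_i,b}=\widehat\cO_{V,0}$. A homogeneous power series is a polynomial, so $B_i=V$.

Choose the $x^{m_i}\in k(Y)$ to be eigenfunctions for $\gm$ as well as for $T$. Proposition \ref{local} gives $U_i=Y(Q_i)$. The support of $Q_i$ is a finite set permuted by $\gm$, so it consists of conical divisors. Choose a face $(\{q_D\})$ of $Q_1$ that consists of points, and replace $x^m$ by $x^m\prod f_D^{-\pr m{q_D}}$. Then $V\times T$ is open in $U_1$, and on it $\omega=\omega_0+\beta$ by \eqref{form}. Here $\beta$ is a 2-form on $V$ of weight 2. Nonzero 2-forms on $V$ have weights at least 4, so $\beta=0$.

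By Proposition \ref{cells}, each $Q_i$ is a cell. (If $p=0$, this follows from Lemma \ref{residue} and Remark \ref{char zero}, which require only that $Y$ be weakly symplectic.) Let $\cF$ consist of the $Q_i$ and their faces. It is a fan by Proposition \ref{separated}, and $Y=Y(\cF,\eta)$, where $\eta$ is read off from the weights of the $x^m$.

{\em Injectivity.} Let $\phi:Y(\cF,\eta)\to Y(\cF',\eta')$ be an isomorphism. The function $\phi^*\mu_v-\mu_v$ is invariant of weight 2, hence linear on $V$. Its differential vanishes, so it is zero. The ratio $\phi^*x^m/x^m$ is a homogeneous rational function on $V$ that depends multiplicatively on $m$. After composing $\phi$ with an element of $T$, we therefore have
\begin{equation}\label{shift}
\phi^*x^m=x^m\prod_Df_D^{\pr m{c_D}}\qquad\text{and}\qquad\phi^*\omega_0-\omega_0=\sum_Dd\mu_{c_D}\wedge d\log f_D
\end{equation}
for finitely many conical $D$ and some $c_D\in N$. The last form is zero, so it has no poles, and thus $c_D\in N_D$. Comparing weights gives $\eta'=\eta-2\sum\deg(D)c_D$.

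Conversely, if $c_D\in N_D$, then $\mu_{c_D}$ is a scalar multiple of $f_D$, possibly zero. So \eqref{shift} defines a birational map that preserves $\omega_0$ and takes $Y(Q)$ to $Y(Q+c)$. This shows that equivalent marked fans give isomorphic varieties, and it reduces us to the case $c=0$. It remains to recover $\cF$ from the set of local rings of $Y(\cF,\eta)$. Every conical divisor contains $0$, so $\cF$ is the set of carriers of lifted arcs with limits in $\mu^{-1}(0)$, and Lemma \ref{carrier} finishes the proof.
\end{proof}

\begin{example}\label{no embedding}
Let $\cF$ consist of the cells $0$ and $c=(1,1,2)$ from Example \ref{three lines}, with any marking. Then $Y$ is a smooth fourfold, glued from two copies of $T^*T$ with coordinates $x^m$ and $\tilde x^m=x^m\prod\mu_{a_i}^{-c_i\pr m{a_i}}$. Choose points $y$ and $\tilde y$ over $0\in V$, one in each copy. We claim that they have no common affine neighborhood.

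If $U$ were one, its complement would be a divisor, with equations $s=\sum g_mx^m$ and $\tilde s=\sum\tilde g_m\tilde x^m$ in the two charts. After multiplying $\tilde s$ by a unit, we have $\tilde s=s\prod\mu_{a_i}^{r_i}$ for some integers $r_i$, so
$$\tilde g_m=g_m\prod_i\mu_{a_i}^{\,r_i+c_i\pr m{a_i}}.$$
There are $m$ and $m'$ with $g_m(0)\neq0$ and $\tilde g_{m'}(0)\neq0$. The three exponents are non-negative for $m$ and non-positive for $m'$. Since $a_1+a_2+a_3=0$, they all vanish. Thus $s/x^m=\tilde s/\tilde x^m$ is a global equation of the divisor, and $k[U]$ is a localization of $k[Y]$. But for $m\neq0$ the numbers $\pr m{a_i}$ take both signs, so every global function of $T$-weight $m$ vanishes on $\mu^{-1}(0)$. Hence $k[Y]$ does not separate $y$ from $\tilde y$, a contradiction.

Any two points of a locally closed subvariety of a toric variety have a common affine neighborhood \cite{Wl}. So $Y$ embeds in no toric variety. In particular, it is not an open subset of any $Y(\cT)$, since $Y(\cT)$ is closed in a Lawrence toric variety \cite[4.1]{AP}.
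\end{example}

\begin{example}
Suppose that $p>0$ and $n\geq2$. Choose a primitive vector $a$ and any conical divisor $D$, and let $c$ be the cell supported on $D$ with $c_D=pa$. Then $\{0,c\}$ is a fan, whose equivalence class determines $D$. So smooth generalized hypertoric varieties have continuous moduli in positive characteristic. The affinization is $Y(\bar Q)$ with $\bar Q_D=[0,p]a$. If $D\neq H_a$, it is weakly symplectic but not symplectic, so the last sentence of Theorem \ref{main} requires $p=0$.
\end{example}

\section{Convexity and tilings}
We now locate the varieties of \cite{AP} within the classification.

\begin{theorem}\label{convex}
Let $(\cF,\eta)$ be a marked zonotopal fan, and let $Y=Y(\cF,\eta)$.
\begin{itemize}
\item[i.] We have $Y_0=Y(\bar Q)$, and $Y$ has positive weights if and only if $0$ is interior to $\eta+2\delta\bar Q$.
\item[ii.] The variety $Y$ is convex if and only if $|\cF|$ is convex. In this case, $Y$ has a resolution.
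\item[iii.] If the shadow is a tiling $\cT$ of an $n$-dimensional zonotope, then $Y\cong Y(\cT)$.
\end{itemize}
\end{theorem}

\begin{proof}
The ring $k[Y]$ is the intersection of the rings $k[Y(Q)]$, which is $k[Y(\bar Q)]$. The rest of (i) follows from \eqref{weight}.

Properness of $\pi:Y\to Y_0$ can be tested on $k((t))$-points of a dense open set, and so on lifted arcs. By Lemma \ref{basics}(ii), $\pi$ is proper if and only if $\bigcup_{Q\in\cF}wQ=w\bar Q$ for every contact vector $w$. Taking $w=\delta$, we see that this forces $|\cF|$ to be convex. Conversely, if $|\cF|$ is convex, then $\pi$ is proper by Proposition \ref{tilings}. Since $\bar Q$ is admissible, $\omega$ is nondegenerate on $Y_0^\reg$ as well as on $Y^\reg$. So $\pi$ is \'etale in codimension 1 over $Y_0^\reg$, and by purity it is an isomorphism there.

In the convex case, we may take $S$ to consist of hyperplanes, by \eqref{Qu}. Blowing up their intersections in order of increasing dimension gives a smooth variety $\tilde V\to V$ on which their preimage is a simple normal crossings divisor $\bigcup E_j$ \cite{DP}. The main component $\tilde Y$ of $Y\times_V\tilde V$ is covered by the varieties $Y(\tilde Q)$, where $\tilde Q_{E_j}=\sum_D\ord_{E_j}(f_D)Q_D$, because the functions $y_m$ for $Q$ and $\tilde Q$ agree locally up to units. Locally on $\tilde V$, the equations of the $E_j$ define a smooth map to some $\bA^r$, and $Y(\tilde Q)$ is the base change of a toric variety over $\bA^r$. Thus $\tilde Y$ is a toroidal embedding without self-intersection, and it has a resolution \cite[II.2]{KKMS}. This proves (ii).

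For (iii), translating $\cT$ twists the $\gm$-action by a cocharacter of $T$ in both constructions \cite[4.7]{AP}. So we may use the notation of Proposition \ref{tilings} with $\zeta=0$. By tameness, the $a_e$ span $N\otimes k$. The chart of $Y(\cT)$ indexed by $u\in\cM_+$ is therefore obtained from
$$k[V][z_e,z_e']\big/\big\langle z_ez_e'-\mu_{a_e}\big\rangle$$
by inverting $z_e$ when $u_e=+$ and $z_e'$ when $u_e=-$, and then taking invariants for the kernel $K$ of $\gm^\ell\to T$. Put $x^m:=\prod(z_e')^{\pr m{a_e}}$. The invariants form a free $k[V]$-module with basis
$$x^m\prod_e\mu_{a_e}^{-\min\pr m{I(u_e)a_e}}\qquad(m\in M),$$
so the chart is $Y(Q(u))$. Finally, $\sum dz_e\wedge dz_e'=\sum d\mu_{a_e}\wedge d\log z'_e=\omega_0$, and $x^m$ has weight $\sum\pr m{a_e}=-\pr m\eta$.
\end{proof}

Combining Theorems \ref{main} and \ref{convex} with Proposition \ref{tilings}, we obtain the following. Since the varieties in question have resolutions, it does not matter which definition of ``symplectic'' is used.

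\begin{corollary}\label{conjecture}
Over any algebraically closed field, $\cT\mapsto Y(\cT)$ is a bijection from tilings of tame integral zonotopes with $0$ in their interior to isomorphism classes of $T$-hypertoric varieties.
\end{corollary}

\begin{remark}\label{bad prime}
Tameness is automatic if $p=0$ or if the vectors $a_e$ are unimodular. It is not assumed in \cite[5.7]{AP}, but it cannot be omitted. For the vectors $(1,0)$ and $(1,p)$, the kernel $K$ is finite but $\Lie(K)$ is one-dimensional, so the quotient constructed in \cite{AP} is a threefold. One can instead define $Q(0)$ by \eqref{Qu} and form $Y(Q(0))$. This has the right dimension and is weakly symplectic, but by Proposition \ref{cells} it is symplectic only if the zonotope is tame.
\end{remark}

\section{Lagrangian torus actions}\label{sec:general}
In this section $k=\C$, and we drop both the $\gm$-action and the moment map. Call an action of $T$ on a weakly symplectic variety {\bf Lagrangian} if it is effective, preserves $\omega$, and has Lagrangian general orbits. We will reduce the classification of such actions to the case of torsors, which we regard as given.

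Let $P\to B$ be a Lagrangian torsor. The forms $\alpha_v$ are closed. For each $b\in B$, their primitives vanishing at $b$ define a holomorphic chart $\psi_b$ from a neighborhood of $b$ to a neighborhood of $0\in V$. Suppose that $b\in D$ and that $N_D\neq0$, and choose a primitive $a\in N_D$. Then $\mu_a\circ\psi_b$ is locally constant on $D$, so $\psi_b$ identifies the germ of $D$ with that of $H_a$. In particular, $D$ is smooth and $N_D=\Z a$. By Remark \ref{char zero}, an admissible polytopal divisor $Q$ near $b$ thus determines a cell $Q_b$ on $V$, made of the polytopes $Q_D$ with $b\in D$.

\begin{definition}
A {\bf field of fans} on $B$ is a family $\cF_\bullet=(\cF_b)_{b\in B}$ of zonotopal fans for which there exist finitely many admissible polytopal divisors $Q_i$ on Zariski open sets $B_i\subset B$ with $\cF_b=\{(Q_i)_b\mid b\in B_i\}$ for all $b$.
\end{definition}

Let $Y(P,\cF_\bullet)$ be glued from the $Y_P(Q_i)$. This does not depend on the choice of the $Q_i$, since the local rings of $Y_P(Q)$ over $b$ depend only on $Q_b$.

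\begin{theorem}\label{general}
\begin{itemize}
\item[i.] The scheme $Y(P,\cF_\bullet)$ is a symplectic variety with a Lagrangian action of $T$.
\item[ii.] Every symplectic variety with a Lagrangian action of $T$ has this form. So does every weakly symplectic variety with a Lagrangian action that admits a moment map.
\item[iii.] We have $Y(P,\cF_\bullet)\cong Y(P',\cF'_\bullet)$ if and only if, for some $c\in\bigoplus_DN_D$, there is an equivariant symplectic isomorphism $Y_P(c)\cong P'$ that takes $(\cF_b-c_b)_{b\in B}$ to $\cF'_\bullet$.
\end{itemize}
\end{theorem}

\begin{proof}
We first observe that admissible polytopal divisors $Q$ and $Q'$ on an open subset of $B$ are compatible if and only if the cells $Q_b$ and $Q'_b$ are compatible for all $b$ in that subset. Indeed, $\psi_b$ takes an arc centered at $b$ to an arc in $V$ with the same contact vector. Conversely, scaling an arc in $V$ by a small constant preserves its contact vector and moves its center arbitrarily close to $0$, after which we may apply $\psi_b^{-1}$.

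It follows from Proposition \ref{separated} and Lemma \ref{residue} that $Y(P,\cF_\bullet)$ is a weakly symplectic variety. Let $E$ be a prime divisor of type $(w,v)$ on a smooth variety mapping birationally to it. Then $v\in wQ_i$ for some $i$, so $v$ lies in the $\Q$-span of the groups $N_D$ for which $E$ maps into $D$. Hence $\alpha_v|_E=0$, and Lemma \ref{residue} gives (i).

For (ii), cover the variety $Y$ by finitely many stable affine open sets $U_i$ \cite{Su}, and apply Proposition \ref{local} with the same $x^m$ for all $i$. We get $U_i=Y(Q_i)$ over smooth varieties $B_i$ with function field $k(Y)^T$. Glue the $B_i$ to a scheme $B$. To see that $B$ is separated, let $\Gamma\subset B_i\times B_j$ be the closure of the graph, and let $(b,b')\in\Gamma$. The two pull-backs of each $\alpha_v$ agree on $\Gamma^\reg$. So the germ of $\Gamma$ lies in the smooth $n$-dimensional germ $\{\psi_b=\psi_{b'}\}$, and therefore equals it. Both projections from $\Gamma$ are thus \'etale and birational, hence open immersions, and $b$ is identified with $b'$.

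For each prime divisor $D\subset B$, choose an index $i$ such that $D$ meets $B_i$, and a vertex $q_D$ of $(Q_i)_D$. Let $P:=Y_{B\times T}(q)$. This is a torsor, and each of its prime divisors has the same local ring as a prime divisor of $Y$. Hence $\omega$ makes $P$ a Lagrangian torsor. We have $U_i=Y_P(Q_i-q)$, and $Q_i-q$ is admissible by Lemma \ref{residue}. By Proposition \ref{separated} and the first paragraph, the $Q_i-q$ and their faces define a field of fans. This proves (ii).

For (iii), note that $Y=Y(P,\cF_\bullet)$ determines $B$: by faithful flatness, the local rings of $B$ are the rings $\cO_{Y,y}\cap k(Y)^T$. An isomorphism thus identifies $B'$ with $B$ and $k(P')$ with $k(P)$. The local coordinates of $P'$ have the form $g_mx^m$ with $g_m\in k(B)$, so $P'=Y_P(c)$, where $\pr m{c_D}=-\ord_Dg_m$. By Lemma \ref{residue}, $c_D\in N_D$. Now $Y_{P'}(Q)=Y_P(Q+c)$ for every $Q$, and Lemma \ref{carrier} recovers each $\cF_b$ from the local rings over $b$. Hence $\cF'_b=\cF_b-c_b$. The same identity proves the converse.
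\end{proof}

\begin{example}
Let $n=1$, let $B$ be a smooth curve with a nowhere vanishing 1-form $\alpha$, and let $P=B\times\gm$ with $\omega=\alpha\wedge d\log x$. Let $Q$ be the segment $[0,1]$ at a single point of $B$. For $(B,\alpha)=(\bA^1,dz)$ we get $Y(Q)=\bA^2$. For $(\gm,d\log z)$ we get the basic multiplicative hypertoric variety $\{1+y_1y_{-1}\neq0\}\subset\bA^2$, and for an elliptic curve we get its elliptic analogue. Only the first of these has a moment map.
\end{example}

\begin{example}\label{sharp}
The remaining hypotheses of Theorem \ref{general}(ii) are needed. The cone over a smooth plane cubic is weakly symplectic, and the scaling action is Lagrangian. It is not symplectic, so it is not of the form $Y(P,\cF_\bullet)$.

In characteristic $p>0$, let $n=2$, $P=T^*T$, and $D=\{\mu_{v_1}=\mu_{v_2}^p\}$, and let $Q$ be supported on $D$ with $Q_D=[0,1]v_1$. Then $Q$ is admissible, and $Y(Q)\cong\bA^3\times\gm$ is smooth and symplectic. Its moment map has singular fibers exactly over $D$, which is not a line. So without a $\gm$-action, the description in terms of hyperplanes breaks down in positive characteristic.
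\end{example}

\end{document}
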